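\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rel}{Rel}
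\DeclareMathOperator{\tr}{tr}
\begin{document}
\title[Galois Action in Bounded Genus]{The Galois Action on Teichmüller Curves of Bounded Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absolute Galois group acts faithfully on the set of all Teichmüller curves. We study this action when the genus is fixed. For every $g$ there is a single number field $F_g$ such that each non-arithmetic Teichmüller curve of genus $g$ is defined over the compositum of $F_g$ with its trace field. In genus at most $3$, all Teichmüller curves, including the arithmetic ones, are defined over solvable extensions of a single number field. In particular, the action on them is not faithful.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A \emph{Teichmüller curve} of genus $g$ is the image in $\M_g$ of a closed $\GL_2^+(\R)$ orbit of flat surfaces (see Section~\ref{background} for definitions). These curves are defined over number fields and are permuted by $\Gal(\Qbar/\Q)$ \cite{Mol05,Mol06}. Möller proved that this action is faithful, already on the \emph{arithmetic} curves, which are those generated by square-tiled surfaces \cite{Mol05}; see also \cite{Nis14}. His construction starts from a Belyi map and produces curves of unbounded genus.

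In a fixed genus, the action has been worked out for particular families. For non-square $D\equiv1\bmod 8$, the Weierstraß curve $W_D$ has two components, and they are exchanged by $\sqrt D\mapsto-\sqrt D$. This is due to Bouw and Möller in genus $2$ \cite{BM10} and to Zachhuber for the Prym curves in genus $3$ \cite{Zac18}. Both proofs need a classification of the components \cite{McM05,LN14} and a spin invariant that tells them apart. More infinite families have since been found \cite{MMW17,EMMW20,Lam26}, and no list of all of them is known. We show that, over a fixed number field, conjugation of the trace field accounts for the entire Galois action on every such family.

\begin{theorem}\label{nonarith}
For every $g$ there is a number field $F_g$ such that each non-arithmetic Teichmüller curve of genus $g$, with trace field $K$, is defined over $F_gK$.
\end{theorem}

The examples above show that $K$ cannot be omitted. For arithmetic curves we obtain the following counterpart to Möller's theorem.

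\begin{theorem}\label{genusthree}
There is a number field $F$ such that every Teichmüller curve of genus at most $3$ is defined over a solvable extension of $F$. In particular, $\Gal(\Qbar/\Q)$ does not act faithfully on these curves.
\end{theorem}

A weaker form of this holds for large sets of arithmetic curves in every genus.

\begin{theorem}\label{bounded}
Let $\N$ be an orbit closure of rank at most $2$. Then there is a $d$ such that every Teichmüller curve in $\N$ is defined over a metabelian extension of a number field of degree at most $d$. If $\N$ is a connected stratum, the same holds for the Teichmüller curves outside a finite union of proper orbit closures in $\N$.
\end{theorem}

The action on these curves is not faithful either, since its image has no large alternating quotient. We do not prove non-faithfulness for \emph{all} arithmetic curves of a genus $g\geq4$. What is missing is the existence of a maximal cusp (Definition~\ref{maximal}) in an arbitrary orbit closure of rank at least $3$. Our fields $F_g$ and $F$ are not effective.

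The proofs do not classify Teichmüller curves. They rest on the observation that a curve is defined over the field of any one of its cusps. In Section~\ref{reduced}, we show by averaging over closed horocycles that a curve of large discriminant in a four-dimensional arithmetic orbit closure of rank $2$ has many cusps of a very simple kind. The parameters used there are an abstract version of McMullen's prototypes and butterfly moves \cite{McM05}. In Section~\ref{forcing}, we use congruences to find maximally degenerate cusps on arithmetic curves. In Section~\ref{galois}, we study the Galois action on cusps as in \cite{BM10,Zac18}, but we also keep track of the twist parameters. Hilbert's irreducibility theorem then provides two cusps on the same curve whose fields are disjoint, and this gives Theorem~\ref{nonarith}.

\section{Orbit Closures and Cusps}\label{background}

A \emph{flat surface} $(X,\omega)$ is a compact Riemann surface of genus $g\ge2$ with a non-zero holomorphic $1$-form. We label its set of zeros $\Sigma$ and write $[\omega]=x+\ii y$ with $x,y\in H^1(X,\Sigma;\R)$. Let $P$ be the plane spanned by $x$ and $y$, let $p$ be the projection to $H^1(X,\R)$, and let $\langle\cdot,\cdot\rangle$ be the intersection form, so that $\langle x,y\rangle$ is the area.

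We identify a Teichmüller curve $C$ with its closed orbit. The plane $P$ is flat along $C$ and is defined over the trace field $K$. Its other Galois conjugates are orthogonal to it \cite{Mol06}, and $C$ is arithmetic exactly when $K=\Q$. We say that $C$ is \emph{defined over} $E$ if it is fixed by $\Gal(\Qbar/E)$. The same then holds for its image in $\M_g$.

\subsection*{Orbit Closures}
A $\GL_2^+(\R)$ orbit closure $\N$ is an algebraic variety over $\Qbar$. In period coordinates it is modelled on $V\otimes\CC$ for a subspace $V\subset H^1(X,\Sigma;\R)$ with $pV$ symplectic \cite{EMM15,Fil16b}. Its \emph{rank} is $\frac12\dim pV$, and we put $\Rel=V\cap\ker p$. We call $\N$ \emph{arithmetic} if $V$ is defined over $\Q$, and then set $V_\Z=V\cap H^1(X,\Sigma;\Z)$. This is the case whenever $\N$ contains an arithmetic Teichmüller curve \cite{Wri14}.

For $m\geq3$, consider the cover of the stratum given by a trivialisation of $H^1(X,\Sigma;\Z/m\Z)$. We denote by $\N[m]$ the normalisation of an irreducible component of the preimage of $\N$. It is a manifold. Neighbourhoods and monodromy are always taken in $\N[3]$.

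A sequence of Teichmüller curves in $\N$ is \emph{generic} if every proper orbit closure in $\N$ contains only finitely many of its terms. We use the following results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{EMM} Generic sequences equidistribute in the area one locus of $\N$, and their lifts equidistribute in that of $\N[m]$ \cite[Theorem 2.3]{EMM15}.
\item\label{EFW} All but finitely many non-arithmetic Teichmüller curves of genus $g$ lie in a finite union of arithmetic orbit closures of rank $2$ with $\Rel=0$ \cite[Theorem 1.5]{EFW18}.
\item\label{SA} The monodromy on $V$ is Zariski dense in $G=\Sp(pV)\ltimes\Hom(pV,\Rel)$ \cite[Proposition 4.7]{EFW18}. If $\N$ is arithmetic, it is therefore dense in $\prod_jG(\Z_{q_j})$ for any distinct, sufficiently large primes $q_j$, by strong approximation \cite{Nor87}.
\end{enumerate}

\begin{lemma}\label{induction}
Consider a property of Teichmüller curves that depends on a number field (or an integer) $F$ and persists when $F$ is enlarged. Suppose that for each orbit closure $\N'\subset\N$ there is an $F$ such that every generic sequence in $\N'$ has a term with this property. Then a single $F$ works for all Teichmüller curves in $\N$.
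\end{lemma}

\begin{proof}
Take the $F$ belonging to $\N$. There are only countably many orbit closures. So the curves that fail for $F$ lie in a finite union of proper ones, as otherwise they would contain a generic sequence. Now use induction on the dimension.
\end{proof}

\subsection*{Cylinders and Cusps}
Two relative cycles are \emph{$\N$-parallel} if they define proportional functionals on $V$. For all surfaces in $\N$ outside a null set, parallel saddle connections are $\N$-parallel; we call such surfaces \emph{typical}. An \emph{equivalence class} is a maximal set $\A$ of cylinders with $\N$-parallel core curves $\gamma_i$. Suppose these are horizontal with heights $\eta_i$, and let $\gamma_i^*\in H^1(X,\Sigma;\Z)$ be the dual classes, which are linearly independent. Wright's cylinder deformation theorem \cite{Wri15} says that
\[y_\A=\sum\eta_i\gamma_i^*\in V.\]
Since $\langle v,y_\A\rangle=\sum\eta_iv(\gamma_i)$, the vector $py_\A$ is proportional to the vector of $pV$ dual to any one of the $\gamma_i$.

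The cusps of a Teichmüller curve are represented by its horizontally periodic surfaces, and every cylinder direction on such a curve is periodic. The \emph{twist space} $L\subset V$ of a horizontally periodic surface consists of the classes that vanish on all horizontal saddle connections. These are the combinations of the $\gamma_i^*$ that lie in $V$, so $L$ is isotropic.

\begin{dfn}\label{maximal}
A cusp is \emph{maximal} in $\N$ if $L$ contains every class in $V$ that vanishes on the horizontal core curves.
\end{dfn}

This is called cylindrical stability in \cite{AN20}. At a maximal cusp $\Rel\subset L$, and $pL$ is a Lagrangian, spanned by the duals of the core curves.

\section{Reduced Cusps in Rank Two}\label{reduced}

In this section, $\N$ is arithmetic of rank $2$ with $\Rel=0$, and we identify $V$ with $pV$. The proper orbit closures in $\N$ are Teichmüller curves, so every sequence of distinct ones is generic. Implied constants depend only on $\N$.

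Let $C\subset\N$ be a Teichmüller curve. Its trace field $K$ has degree at most $2$. Let $T$ be the primitive endomorphism of $H^1(X,\Z)$ that vanishes on $V^\perp$, acts on $P$ by a positive scalar, and acts on $V\cap P^\perp$ by the opposite scalar. As $V$ is a Hodge substructure \cite{Fil16a}, $T$ is an endomorphism of the Jacobian. We put
\[S=m_0T|_V,\qquad S^2=D,\qquad K=\Q(\sqrt D),\]
where the integer $m_0$ depends only on $\N$ and is divisible enough to clear the denominators below. The operator $S$ is self-adjoint and flat along $C$, and the orthogonal projection to $P$ is
\begin{equation}\label{projection}
\pi_P=\tfrac12\bigl(1+S/\sqrt D\bigr).
\end{equation}
For given $D$ the possible planes $P$ form a discrete set, so by \ref{EMM} there are only finitely many $C$ with given $D$. The \emph{content} of an integral vector or matrix is the greatest common divisor of its entries. The content of $S$ is bounded.

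\begin{prop}\label{manycusps}
There are $H,\ep>0$ such that all but finitely many Teichmüller curves $C\subset\N$ have the following property. For at least $\ep\sqrt D$ integers $e$ with $|e|\le(1-\ep)\sqrt D$, there is a horizontally periodic surface on $C$ with a horizontal equivalence class $\A$ such that
\[Sc=ec+h\delta,\qquad h\in\{1,\dots,H\}.\]
Here $c,\delta\in V_\Z$ are the primitive positive multiples of $y_\A$ and $y-y_\A$.
\end{prop}

We call these cusps \emph{reduced}.

\subsection*{Two Disjoint Classes}
By \cite{Wri15}, some horizontally periodic surface in $\N$ has two horizontal cylinders that are not $\N$-parallel. Perturb it to a typical surface of area one. Let $\A_1,\A_2$ be the equivalence classes of the two cylinders, and let $c_j\in V_\Z$ be the primitive vector dual, up to scale, to the core curves of $\A_j$. Then $\langle c_1,c_2\rangle=0$. All crossings between the two sets of core curves would have the same sign, so $\A_1$ and $\A_2$ are disjoint. Their boundaries are not parallel, so together they do not fill the surface.

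Fix a small neighbourhood $U$ of this surface in the area one locus. The cylinders persist on $U$ with the same boundaries. They remain full equivalence classes, because a class containing $\A_j$ has its vector $y_\A$ proportional to $c_j$ and hence has the same support.

Choose an oriented cylinder in $\A_j$. Let $W_j\subset V$ be the annihilator of the saddle connections in its closure, and put $Q_j=W_j^\perp$. The plane $Q_j$ is spanned by $c_j$ and the dual of a saddle connection crossing the cylinder. It is rational and symplectic; let $\pi_j$ be the projection to it. Disjointness gives $c_2\in W_1$ and $c_1\in W_2$.

For a surface in $U\cap C$, the self-adjoint map $\pi_jS|_{Q_j}$ is a scalar $e_j\in\Z$. We write
\[Sc_j=e_jc_j+h_j\delta_j,\qquad \beta_j=\pi_jS\colon W_j\cap V_\Z\to Q_j\cap V_\Z,\]
with $\delta_j\in W_j\cap V_\Z$ primitive and $h_j\geq0$. Rotate so that $\A_j$ is horizontal. Then $y-y_{\A_j}\in W_j$, so $\pi_jy=y_{\A_j}$. The vector $\pi_Pc_j$ is orthogonal to $c_j$ and hence is a multiple of $y$. Together with \eqref{projection} and $Sx=\sqrt D\,x$, this gives
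\begin{equation}\label{yformula}
y\in\R\bigl((\sqrt D+e_j)c_j+h_j\delta_j\bigr),\qquad h_j\langle x,\delta_j\rangle=(\sqrt D-e_j)\langle x,c_j\rangle.
\end{equation}
The area of $\A_j$ is $\langle\pi_jx,\pi_jy\rangle=\frac12\tr(\pi_j\pi_P)=\frac12(1+e_j/\sqrt D)$. It is bounded away from $0$ and $1$. Hence $\sqrt D\pm e_j\asymp\sqrt D$ and $h_j\ge1$.

Let $g_j$ be the content of $\beta_j$, and write the contents of $\beta_1c_2$ and $\beta_2c_1$ as $g_1k_2$ and $g_2k_1$.

\begin{lemma}\label{linalg}
There is a constant $\kappa\in\Q^\times$ with $e_1+e_2=\kappa\langle Sc_1,c_2\rangle$. Moreover, $h_1,h_2\ll k_1k_2$.
\end{lemma}

\begin{proof}
Choose rational $t_j\in Q_j$ with $\langle c_j,t_j\rangle=1$ and put $\kappa=\langle t_1,t_2\rangle$. If $\kappa$ were $0$, then $Q_2=W_1$ and the areas of $\A_1$ and $\A_2$ would add up to $1$. So $\kappa\ne0$. The planes $W_1$ and $W_2$ have the bases $(c_2,t_2+\kappa c_1)$ and $(c_1,t_1-\kappa c_2)$. The alternating form $s=\langle S\cdot,\cdot\rangle$ has the six coordinates
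\[e_j=s(c_j,t_j),\quad a=s(c_1,c_2),\quad b_1=s(c_1,t_2),\quad b_2=s(c_2,t_1),\quad f=s(t_1,t_2).\]
The condition $\tr S=0$ reads $e_1+s(c_2,t_2+\kappa c_1)=0$, that is, $e_1+e_2=\kappa a$.

Up to rational factors of bounded height, we now have
\[h_j=\gcd(a,b_j),\quad g_j=\gcd(a,b_1,b_2,f-\kappa e_j),\quad g_1k_2=h_2,\quad g_2k_1=h_1.\]
All six coordinates are fixed rational combinations of $a$, $b_1$, $b_2$, $f-\kappa e_1$ and $f-\kappa e_2$. Since $S$ has bounded content, $\gcd(g_1,g_2)\ll1$. Both $g_1$ and $g_2$ divide $h_j$ up to a bounded factor, so $g_1g_2\ll\min(h_1,h_2)$. Therefore $k_1k_2\asymp h_1h_2/(g_1g_2)\gg\max(h_1,h_2)$.
\end{proof}

\subsection*{Closed Horocycles}
Let $\mu$ be the invariant probability measure on the area one locus of $C$. Partition $U\cap C$ into finitely many \emph{$j$-packets}, according to the $\SL_2(\R)$ orbit of the pair formed by the surface and the chosen cylinder of $\A_j$. The numbers $e_j$, $h_j$ and $g_j$ are constant on each $j$-packet $\Pi$.

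Fix a compact interval in $\R_{>0}$ containing the widths of the chosen cylinders on $U$. Let $\widehat\Pi\supset\Pi$ be the set of all pairs in the orbit whose cylinder has width in this interval, and let $|\Pi|$ be its measure for the pullback of $\mu$. Then
\begin{equation}\label{total}
\sum_\Pi|\Pi|\ll1.
\end{equation}
Indeed, two cylinders of width $\asymp1$ and area $\gg1$ can only meet at an angle $\gg1$, so a surface of area one has boundedly many of them.

\begin{lemma}\label{horocycle}
Let $\Pi$ be a $1$-packet and $N=\sqrt D/h_1$.
\begin{enumerate}[label=(\alph*)]
\item On $\Pi$ we have $e_2=-e_1+\kappa'h_1n$, where $\kappa'\in\Q^\times$ is a constant and $n$ is an integer with $0<|n|\ll N$. Each value of $n$ is taken on a set of measure $\ll|\Pi|/N$.
\item The number $k_2$ divides a fixed multiple of $D-e_1^2$. For each $q\geq1$, the subset of $\Pi$ where $q\mid k_2$ has measure $\ll|\Pi|/q$.
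\end{enumerate}
The same holds with the indices exchanged.
\end{lemma}

\begin{proof}
The set $\widehat\Pi$ is foliated by closed horocycles, on which its measure is uniform. After a rotation, such a horocycle has the form $(x+sy)+\ii y$, $s\in\R$, with $\A_1$ horizontal. It suffices to bound the density of the times $s$ at which it visits the set in question.

Trivialise $V$ along the horocycle. Extend $\delta_1$ to a basis $\delta_1,\delta'$ of $W_1\cap V_\Z$ with $\langle\delta_1,\delta'\rangle>0$; this number is a constant. The widths and heights in $\A_1$ are $\asymp1$, so \eqref{yformula} gives
\[\langle y,\delta_1\rangle=0,\qquad|\langle y,\delta'\rangle|\asymp1/N,\qquad|\langle x,\delta_1\rangle|\asymp N.\]
At each visit to $\Pi$, the class $\A_2$ provides a primitive vector $c_2=l\delta_1+n\delta'$. Its cylinders have width $\asymp1$ and make an angle $\gg1$ with the horizontal. Hence
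\[|\langle y,c_2\rangle|\asymp1,\qquad|\langle x+sy,c_2\rangle|\ll1.\]
It follows that $0<|n|\ll N$ and that each pair $(l,n)$ accounts for a set of times of measure $\ll1$. Also, for given $n$ and $0\le s\le s_0$ with $s_0$ large, $l$ lies in an interval of length $\ll s_0/N$. Since $\langle Sc_1,c_2\rangle=h_1n\langle\delta_1,\delta'\rangle$, part (a) follows from Lemma~\ref{linalg}.

The relation $S^2=D$ shows that $\det\beta_1$ is a constant multiple of $D-e_1^2$. The map $\beta_1/g_1$ has elementary divisors $1$ and $\Delta$, say. So $k_2$ divides $\Delta$, and for $q\mid\Delta$ the condition $q\mid k_2$ confines $c_2$ to a sublattice of index $q$. In this sublattice, $n$ is a multiple of some divisor $q_1$ of $q$ and determines $l$ modulo $q/q_1$. As $n\neq0$, the number of relevant pairs for $s_0\to\infty$ is
\[\ll\frac N{q_1}\cdot\frac{s_0}N\cdot\frac{q_1}q=\frac{s_0}q.\qedhere\]
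\end{proof}

\begin{proof}[Proof of Proposition~\ref{manycusps}]
By \ref{EMM}, $\mu(U)\gg1$ for all but finitely many $C$. Fix a small $\ep_1>0$. Remove from $U\cap C$, one after another, any packet $\Pi$ of either kind whose remaining part has measure less than $\ep_1|\Pi|$. By \eqref{total}, a set $U'$ of positive measure is left. We regard $U'$ as a probability space. Conditionally on a packet, the events in Lemma~\ref{horocycle} have probability $\ll1/N$ and $\ll1/q$, respectively.

Put $\psi(n)=\log\log(30n)$ and $\varphi(n)=\sum_{q\mid n}(\log q)/q$, where $q$ runs over primes. The primes $q>\log n$ contribute at most $1$ to $\varphi(n)$, so $\varphi\ll\psi$ by Mertens' estimate. Summing Lemma~\ref{horocycle}(b) over prime powers, we find for every $1$-packet $\Pi$ meeting $U'$ that
\begin{equation}\label{first}
\EE(\log k_2\mid\Pi)\ll1+\varphi(D-e_1^2).
\end{equation}
If a prime $q$ divides neither $h_1$ nor the numerator or denominator of $\kappa'$, then $q\mid D-e_2^2$ for at most two classes of $n$ modulo $q$. Hence Lemma~\ref{horocycle}(a) gives
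\begin{equation}\label{second}
\EE\bigl(\varphi(D-e_2^2)\mid\Pi\bigr)\ll\psi(h_1)+\sum_{q\le\log D}\frac{\log q}q\Bigl(\frac1q+\frac1N\Bigr)\ll\psi(h_1).
\end{equation}
For the last step, note that $N\gg1$ and that $N$ or $h_1$ is at least $D^{1/4}$.

Now combine Lemma~\ref{linalg} with \eqref{first}, \eqref{second} and their versions with the indices exchanged. We obtain
\[\EE\log(h_1h_2)\ll1+\EE\log(k_1k_2)\ll\EE\,\psi(h_1h_2).\]
Since $\psi(n)=o(\log n)$, this forces $\EE\log(h_1h_2)\ll1$. So for a constant $H$ we have $h_1h_2\le H$ with probability at least $1/2$, and the same holds conditionally on some $1$-packet. On that packet $N\geq\sqrt D/H$, so each value of $e_2$ has conditional probability $\ll1/\sqrt D$. Thus $\gg\sqrt D$ values of $e_2$ occur with $h_2\le H$. The direction of $\A_2$ gives the required cusps, by \eqref{yformula}.
\end{proof}

\section{Maximal Cusps on Arithmetic Curves}\label{forcing}

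Equidistribution alone does not produce maximal cusps, because it says nothing about long saddle connections. We rule out the unwanted ones by a congruence.

\begin{lemma}\label{congruence}
Let $X_0$ be a surface in an arithmetic orbit closure $\N$. Let $u\in H_1(X_0,\Z)$ have non-zero period, and let $c\in pV$ be dual to $u$. Let $\tau_1,\dots,\tau_r$ be paths between zeros, none of which vanishes identically on $V\cap p^{-1}(\R c)$. Then, for any small neighbourhood $U$ of $X_0$, every generic sequence of arithmetic curves $C_n\subset\N$ has a term containing a surface in $U$ with
\[\omega(\tau_j+a)\notin\R\,\omega(u)\quad\text{for all $j$ and all $a\in H_1(X_0,\Z)$ with $c(a)=0$.}\]
\end{lemma}

\begin{proof}
For large $n$, choose a surface in $C_n\cap U$ and let $P_n\subset V$ be its plane, which is rational. Let $\gamma$ be a monodromy transformation and $m$ a modulus. By \ref{EMM}, the lifts of $C_n$ to $\N[m]$ eventually meet every sheet over $U$. Hence $C_n\cap U$ contains a surface with plane $\gamma'P_n$, where $\gamma'\equiv\gamma\bmod m$.

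We use a different large prime for each $j$. By \ref{SA}, it is enough to prove the following for one path $\tau$ and any large prime $q$. After passing to a subsequence, there is a non-empty open set of $\gamma\in G(\Z_q)$ such that, for all large $n$, the plane $\gamma(P_n\otimes\Q_q)$ contains a vector $v$ with $v(u)=0$ and $v(\tau+a)\ne0$ for all $a$ as above.

Put $\Lambda=pV\cap H^1(X_0,\Z)$. As $q$ is large, $\Lambda\otimes\Z_q=pV_\Z\otimes\Z_q$ is unimodular and $c$ is primitive in it. Choose a basis $x_n,y_n$ of $P_n$ that projects to a basis of $pP_n\cap\Lambda$ and satisfies $x_n(\tau)=0$. We may assume that $px_n$ and $py_n$ converge to vectors $x$ and $y$ of $\Lambda\otimes\Z_q$. These are independent modulo $q$. Note that $(\gamma v)(\tau)-v(\tau)$ is an integral linear form in $pv$ for $\gamma\in G(\Z_q)$. After passing to a further subsequence, we are in one of two cases.

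Suppose first that $y_n(\tau)\notin\Z_q$ for all $n$. Take any $\gamma$ such that $(\gamma x)(u)$ is a unit. Then $v=\gamma(y_n-tx_n)$ vanishes on $u$ for some $t\in\Z_q$, and $v(\tau+a)\in y_n(\tau)+\Z_q$ is not zero.

Suppose next that $y_n(\tau)$ converges in $\Z_q$. Choose $c'\equiv y\bmod q$ with $\langle y,c'\rangle=0$ and $\langle x,c'\rangle\neq0$, and choose $\gamma_0\in G(\Z_q)$ with $\gamma_0c'=c$. Then
\[(\gamma_0y)(u)=0,\qquad(\gamma_0x)(u)\ne0,\qquad\gamma_0y\equiv c\bmod q.\]
We can arrange that $\lim(\gamma_0y_n)(\tau)$ is a unit. If $\tau$ vanishes on $\Rel$, this is automatic, since the limit is congruent to $c(\tau)\neq0$ and $q$ is large. Otherwise we modify $\gamma_0$ by an element of $\Hom(pV,\Rel)$. For $\gamma$ near $\gamma_0$ and $n$ large, $v=\gamma(y_n-tx_n)$ now vanishes on $u$ for some $t\in q\Z_q$. Then $v(\tau)$ is a unit, while $v(a)\equiv c(a)=0\bmod q$.
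\end{proof}

\begin{prop}\label{lowrank}
If $\N$ has rank at most $2$, then every generic sequence of arithmetic curves in $\N$ has a term with a maximal cusp. In rank $1$, the cylinder diagram of this cusp and the ratios of its horizontal saddle connections can be taken to depend only on $\N$.
\end{prop}

\begin{proof}
Take a typical surface $X_0$ with a horizontal equivalence class $\A$, and let $u$ be one of its core curves. In rank $1$, $X_0$ is horizontally periodic \cite[Theorem 1.5]{Wri15}. All its horizontal saddle connections are $\N$-parallel to $u$. So every nearby surface has, in the direction of $u$, a maximal cylinder decomposition with the same diagram and ratios, and \ref{EMM} applies.

In rank $2$, we may assume that $pP$ contains no non-zero rational vector, so that $py_\A$ and $py$ are independent. For each pair of zeros that can be joined by a path avoiding the core curves of $\A$ and not vanishing on $\Rel$, choose one such path. Apply Lemma~\ref{congruence} to these paths, and rotate the resulting surface so that $u$ is horizontal.

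A horizontal saddle connection avoids the core curves of $\A$, and $c$ vanishes on closed curves that avoid them. Hence every horizontal saddle connection vanishes on $\Rel$. Thus $L$ contains $\Rel$, the class $y$, and the class $y_\A$ transported from $X_0$. The last two span a Lagrangian in $pV$. A class vanishing on all core curves is orthogonal to both, and therefore lies in $L$.
\end{proof}

\subsection*{Chains}
In higher rank we use configurations of homologous saddle connections from \cite{EMZ03}. Consider the following blocks, each bounded by two horizontal loops of length one.
\begin{itemize}
\item $\mathsf A$: a torus cut along a horizontal segment, with the two endpoints identified. It has two corners of angle $2\pi$.
\item $\mathsf B$: a surface in $\HH(2)$ cut along a horizontal saddle connection through a regular Weierstraß point. It has one corner of angle $3\pi$ on each boundary loop.
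\item $\mathsf Z$: a cylinder.
\end{itemize}
A \emph{chain} is obtained by gluing blocks cyclically, vertex to vertex, with at least one block not of type $\mathsf A$. The gluing loops are homologous, so the decomposition persists on nearby surfaces.

Between two cylinders, the word $\mathsf A^k$ creates a zero of order $2k$, and $\mathsf A^k\mathsf B\mathsf A^l$ creates zeros of orders $2k+1$ and $2l+1$. So every stratum contains a chain.

In genus $3$, the orbit closures of rank $3$ are the seven components of strata \cite{KZ03} and the hyperelliptic loci in $\HH^{\mathrm{odd}}(2,2)$, $\HH(2,1,1)$ and $\HH(1^4)$ \cite{MW18}. Each of them contains a chain:
\[\begin{array}{llll}
\HH^{\mathrm{hyp}}(4)\colon\mathsf{AB},&\HH^{\mathrm{odd}}(4)\colon\mathsf{ZAA},&\HH(3,1)\colon\mathsf{ZAB},&\HH^{\mathrm{hyp}}(2,2)\colon\mathsf{BB},\\
\HH^{\mathrm{odd}}(2,2)\colon\mathsf{ZAZA},&\HH(2,1,1)\colon\mathsf{ZAZB},&\HH(1^4)\colon\mathsf{ZBZB}.
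\end{array}\]
Indeed, $\mathsf A$ and $\mathsf B$ admit a rotation by $\pi$ that exchanges their boundary loops. If the chain has no cylinder or two equal ones, these rotations combine to an involution with eight fixed points. On the other hand, a hyperelliptic involution of $\mathsf{ZAA}$ would exchange the two tori, which is incompatible with acting by $-1$ on homology.

\begin{prop}\label{chains}
Let $\N$ be a connected stratum or an orbit closure of rank $3$ in genus $3$. Then every generic sequence of arithmetic curves in $\N$ has a term with a maximal cusp, represented by one of the chains above, whose horizontal saddle connections are all closed and lie in the span of the core curves in homology.
\end{prop}

\begin{proof}
Let $X_0\in\N$ be a chain and $u$ a gluing loop. As $pV=H^1(X,\R)$, the class $c$ is Poincaré dual to $u$, and it vanishes on closed curves inside a block $\mathsf B$. In each such block, choose a path between the two corners. If they are distinct zeros, the path does not vanish on $\Rel$; in a hyperelliptic locus this holds because the involution exchanges them. Otherwise the path is closed and crosses $u$ once. So Lemma~\ref{congruence} yields a horizontally periodic chain in which no horizontal saddle connection inside a block $\mathsf B$ joins its two corners.

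Each corner of a block $\mathsf B$ has two interior horizontal separatrices, which must now form a loop $\ell$. The cylinders on its two sides have core curves homologous to $\ell$ and $\ell+u$. A block $\mathsf A$ has one interior horizontal saddle connection $\ell$, which is closed, and a cylinder with core curve $\ell+u$. Since some block is of type $\mathsf B$ or $\mathsf Z$, the core curves span $u$, and hence they span every $\ell$.
\end{proof}

\section{The Galois Action}\label{galois}

\subsection*{Stable Curves}
Let $X$ be horizontally periodic, with core curves $\gamma_1,\dots,\gamma_k$, and let $\tau_i$ be a saddle connection crossing the $i$-th cylinder. When all heights tend to infinity, $X$ converges to a stable form $(X_\infty,\omega_\infty)$ whose residues are proportional to the widths $w_i$.

We recall the standard plumbing chart at this point for the closure of the stratum in the Hodge bundle over the moduli space of stable pointed curves; see e.g.\ \cite{BCGGM18}. It is an orbifold chart $\WW\times\mathbb D^k$. The periods of the horizontal saddle connections of $X$ give coordinates on $\WW$. The coordinate
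\[t_i=\exp\bigl(2\pi\ii\,\omega(\tau_i)/\omega(\gamma_i)\bigr)\]
on the $i$-th disc is a smoothing parameter for the $i$-th node.

Suppose that $X$ lies on a Teichmüller curve $C$. Let $(n_i)$ be the primitive integer vector proportional to the moduli of the cylinders. After projectivising, the cusp is the branch of $C$ on which the $\WW$-coordinate is constant and
\begin{equation}\label{branch}
t_i=\zeta_iz^{n_i},\qquad\zeta_i=\exp\bigl(2\pi\ii\,x(\tau_i)/w_i\bigr),
\end{equation}
for a local parameter $z$. The twists are thus recorded by the leading coefficients.

\begin{prop}\label{radical}
Suppose that $X_\infty$, the line $\CC\omega_\infty$, the zeros and the branches at the nodes are defined over a number field $E$. For $\sigma\in\Gal(\Qbar/E)$, the conjugate cusp of $C^\sigma$ has the same stable form and the same ratios of moduli. If $C$ is arithmetic, it is defined over a metabelian extension of $E$.
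\end{prop}

\begin{proof}
Choose a versal deformation of the pointed curve $X_\infty$ and smoothing parameters $t_i'$ that are defined over $E$. In the plumbing chart, $t_i'$ is $t_i$ times a unit. Along the branch \eqref{branch}, $t_i'$ therefore vanishes to order $n_i$. The leading coefficients define a point $\alpha$ in the split torus $\mathbb G_m^k/\{(z^{n_i})_i\}$, independent of the choice of parameter. This point is algebraic because the branch is. The conjugate branch has the same centre, the same orders, and leading coefficient $\alpha^\sigma$. This proves the first claim.

The conjugate branch is again of the form \eqref{branch}, with some $\zeta'$ in place of $\zeta$, and $\alpha^\sigma/\alpha=\zeta'/\zeta$ in the torus. So $\alpha^\sigma=\alpha$ implies that the two branches coincide, and then $C^\sigma=C$.

If $C$ is arithmetic, so is $C^\sigma$ \cite{Mol05}. Both cusps can then be represented by surfaces with rational periods, so that the $\zeta_i$ and $\zeta_i'$ are roots of unity. As $\alpha$ has finitely many conjugates, some power $\alpha^n$ is defined over $E$. Hence $\alpha$ is defined over a Kummer extension of $E(e^{2\pi\ii/n})$.
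\end{proof}

Now let $\N$ be arithmetic and fix a level $m$. Take the closure of $\PP\N$ in the projectivised Hodge bundle, and let $Y$ be its normalisation in the function field of $\PP\N[m]$. A horizontally periodic $X\in\N[m]$ has a limit $b\in Y$.

\begin{lemma}\label{boundary}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $X'\in\N[m]$ be horizontally periodic with the same limit $b$. After rescaling, $X'$ is obtained from $X$, with its level structure, by a cylinder deformation in $L\otimes\CC$.
\item Suppose that $X$ is maximal, and consider the points of $Y$ near $b$ at which all $k$ nodes persist. Their ratios of residues lie in a projective space of dimension $\operatorname{rank}\N-1$, and $b$ is the only one of them with the ratios $(w_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Y$ is normal, $b$ has small neighbourhoods whose intersection with $\PP\N[m]$ is connected. Any point of such an intersection can be joined to a stretched copy of $X$ by a path inside it. Lift this path to the plumbing chart. Along it, the class of $\omega$ stays in $V\otimes\CC$.

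Apply this to a stretched copy of $X'$. Stretching does not change the $\WW$-coordinate, so after rescaling $X'$ has the same $\WW$-coordinate as $X$. The difference of their classes thus vanishes on the horizontal saddle connections and lies in $L\otimes\CC$. Periods determine a point in the universal cover of $\WW\times(\mathbb D^*)^k$, so the path is homotopic to the corresponding cylinder deformation. This is (a).

Similarly, the $\WW$-coordinates of boundary points near $b$ lie in $(V/L)\otimes\CC$. At a maximal cusp, $V/L$ has dimension $\operatorname{rank}\N$, and evaluation on the core curves is injective on it. As normalisation is a finite map, (b) follows.
\end{proof}

The boundary of $Y$ is covered by finitely many irreducible varieties $\B$ mapping to $Y$ with finite fibres, each carrying a family of stable forms up to scale, of constant topological type and with labelled branches at the nodes. The ratios of residues define a morphism from $\B$ to a projective space. We let $F=F(\N,m)$ be a number field over which all of these data are defined, together with $\N[m]$ and the rational endomorphism of the Jacobian that projects to $pV$. From now on we regard $b$ as a point of some $\B$.

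\subsection*{Rank Two}
\begin{prop}\label{ranktwo}
Let $\N$ be arithmetic of rank $2$ with $\Rel=0$. There is a number field $F$ such that every Teichmüller curve in $\N$, with trace field $K$, is defined over $FK$.
\end{prop}

\begin{proof}
Finitely many curves can be dealt with by enlarging $F$, so we assume that $D$ is large.

\emph{Step 1: the widths at a reduced cusp.}
Let $X\in C$ represent a reduced cusp. The isotropic space $L$ contains $c$ and $\delta$, so it is the Lagrangian that they span. Hence the cusp is maximal and has exactly two equivalence classes. Since $c$ and $\delta$ are supported on different cylinders, they form a basis of $L\cap V_\Z$.

Write $c=\sum a_i\gamma_i^*$ with positive integers $a_i$. As $c$ is primitive, there is a $v\in V_\Z$ with $0<\langle v,c\rangle\ll1$. All terms in $\langle v,c\rangle=\sum a_iv(\gamma_i)$ are positive, so the integers $a_i$ and $v(\gamma_i)$ are bounded. Thus $w_i=\nu_i\langle x,c\rangle$, with $\nu_i$ in a finite set of positive rationals. The same argument applies to $\delta$. This has two consequences.

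First, by \eqref{yformula}, the ratio of a width in the second class to a width in $\A$ is
\begin{equation}\label{ratio}
r=\nu(\sqrt D-e)\asymp\sqrt D,
\end{equation}
with $\nu$ in a finite subset of $\Q$. Second, there is a constant $m_1$ such that the deformation by $m_1\langle x,c\rangle c$ is a product of full Dehn twists. This product acts on $V$ by $v\mapsto v\pm m_1\langle v,c\rangle c$.

\emph{Step 2: one cusp determines the curve.}
We take a sufficiently divisible level $m$, depending only on $\N$, and put $F=F(\N,m)$. Lift $X$ and $C$ to $\N[m]$, and let $b$ be the limit of $X$. We claim that $C$ is defined over $FK(b)$.

Let $\sigma$ fix this field. By Lemma~\ref{boundary}(a), the conjugate cusp is represented by a surface $X'\in C^\sigma$ with $x'-x\in L$ and $y'\in L$. By \eqref{ratio}, $\A$ is recognised as the class of narrow cylinders. Proposition~\ref{radical} then shows that it takes up the same proportion of the area on $X'$ as on $X$. After a vertical stretch we may therefore assume that $y'=y$.

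The endomorphism $T^\sigma$ is primitive and self-adjoint, vanishes on $V^\perp$, and has the same characteristic polynomial as $T$. It acts on the differential by the same scalar, because $\sigma$ fixes $K$. So it is the endomorphism attached to $C^\sigma$. Moreover, it has the same matrix as $T$ with respect to the level structure. The operator $S'$ of $X'$ thus satisfies
\[S'^2=D,\qquad S'\equiv S\bmod m.\]
For $l\in L$ we have $\pi_Pl=\langle x,l\rangle y/\langle x,y\rangle$, which depends on $x$ only modulo $L$. By \eqref{projection}, $S'=S$ on $L$. Hence the alternating form of $S'-S$ factors through $V/L$:
\[\langle(S'-S)v,v'\rangle=j\bigl(\langle v,c\rangle\langle v',\delta\rangle-\langle v,\delta\rangle\langle v',c\rangle\bigr).\]
The form in brackets has bounded content, so $j\in(m/m_2)\Z$ for a constant $m_2$ independent of $m$. Since $Sc=ec+h\delta$, changing the marking of $X'$ by the Dehn twists of Step 1 changes $j$ by $\pm m_1h$. If $m_1m_2H!$ divides $m$, we can thus achieve $j=0$. Then $X$ and $X'$ have the same plane $P$, and $x'-x\in P\cap L=\R y$. So $X'$ lies on the horocycle through $X$, and $C^\sigma=C$.

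\emph{Step 3: two cusps with disjoint fields.}
By Proposition~\ref{manycusps}, there are $\gg\sqrt D$ values of $e$ whose limits $b_e$ lie on the same $\B$ and satisfy \eqref{ratio} for the same $\nu$ and the same pair of branches. By Lemma~\ref{boundary}(b), $\B$ is a curve, and $r$ is a non-constant function on it.

Choose a generator $z$ of $F(\B)$ over $F(r)$ whose minimal polynomial $f(r,z)$ is monic in $z$ and has coefficients in $\mathcal O_F[r]$. It is absolutely irreducible, and only finitely many $f$ occur as $C$ varies. Since $r(b_e)$ is large, $b_e$ is not one of the finitely many exceptional points of this plane model. So $FK(b_e)$ is generated over $FK$ by a root of $f(\nu(\sqrt D-e),z)$.

Fix one value $e_0$ and put $E=FK(b_{e_0})$. This field has bounded degree. It is generated by an algebraic integer $\theta$ whose conjugates have size $D^{O(1)}$. Consider the norm
\[\Phi(t,z)=\mathrm N_{E/\Q}\,f\bigl(\nu(\sqrt D-t),\,z-a\theta\bigr)\in\Q[t,z].\]
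Its conjugate factors are absolutely irreducible and monic in $z$. Comparing their second coefficients shows that they are distinct for some bounded integer $a$. Then $\Phi$ is irreducible over $\Q$, of bounded degree and of height $D^{O(1)}$.

We use Walkowiak's effective form of Hilbert's irreducibility theorem \cite[\S3.2]{Wal05}, see also \cite{PS22}: if $\Phi\in\Z[t,z]$ is irreducible, of bounded degree and of height at most $H_0\geq 16$, then $\Phi(e,z)$ is reducible for only $O((\log H_0)^{19}R^{1/2}(\log R)^5)$ integers $|e|\le R$. With $R=\sqrt D$, this excludes $o(\sqrt D)$ values. So for one of our values $e$, the polynomial $f(\nu(\sqrt D-e),z)$ is irreducible over $E$. Then $E\cap FK(b_e)=FK$. By Step 2, $C$ is defined over both fields, and hence over their intersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonarith}]
Apply Proposition~\ref{ranktwo} to the finitely many orbit closures in \ref{EFW}, and adjoin fields of definition for the finitely many remaining curves.
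\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Non-arithmetic curves are defined over fields of bounded degree by Theorem~\ref{nonarith}. By Lemma~\ref{induction} and its proof, it is then enough to find a suitable term in each generic sequence of arithmetic curves. Propositions~\ref{lowrank} and~\ref{chains} give a term with a maximal cusp. Its ratios of residues are rational, and by Lemma~\ref{boundary}(b) its limit $b$ is isolated in its fibre of the residue morphism on $\B$. The number of isolated points in the fibres of a fixed morphism is bounded. So $F(b)$ has bounded degree, and Proposition~\ref{radical} applies.
\end{proof}

\subsection*{Genus Three}
It remains to see that in low genus the stable curves at our cusps can be found by radicals. Equations of the following kind were used for algebraically primitive curves in \cite{BaM12} and for Prym curves in \cite{Zac18}.

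\begin{lemma}\label{quartic}
Consider a form on $\PP^1$ with simple poles, rational residues and a single zero, of order $k$. Suppose that $k\le2$, or that $k=3$ and two residues are opposite, or that $k=4$ and the residues form three opposite pairs. Then, in a suitable coordinate, the zero and all poles are defined over a solvable extension of $\Q$.
\end{lemma}

\begin{proof}
Place the zero at $\infty$. The poles $z_1,\dots,z_{k+2}$ and their residues $r_i$ satisfy
\[\sum_ir_iz_i^j=0,\qquad 0\le j\le k.\]
Modulo affine transformations, these are $k$ equations of degrees $1,\dots,k$ on $\PP^k$. By the Vandermonde determinant, solutions with distinct $z_i$ are isolated. So there are at most $k!$ of them, which settles $k\le2$.

Let $k=3$ and $r_1+r_2=0$. If the $z_i$ are not distinct, the Vandermonde determinant shows that the residues add up to zero over each cluster of equal values. There are then exactly two clusters, so the set of all solutions is finite. At the solution $z_1=z_2\neq z_3=z_4=z_5$ the Jacobian has rank $2$, so its multiplicity is at least $2$. By Bézout's theorem, at most four solutions with distinct $z_i$ remain, and each has degree at most $4$ over $\Q$.

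Let $k=4$. Write the poles as $s_i\pm d_i$ with residues $\pm r_i$ and $s_1+s_2+s_3=0$. With $a_i=r_id_i\neq0$, the equations become
\[\sum a_i=\sum a_is_i=\sum a_i(3s_i^2+d_i^2)=\sum a_is_i(s_i^2+d_i^2)=0.\]
If all $s_i$ vanish, we are left with the cubic $\sum a_i^3/r_i^2=0$ on the line $\sum a_i=0$. Otherwise $a_i=\lambda u_i$ for some $\lambda$, where $u=(s_2-s_3,s_3-s_1,s_1-s_2)$. We have $\sum u_is_i^3=0$ and $\sum u_is_i^2=-u_1u_2u_3\ne0$. So the last two equations read
\[\lambda^2\sum u_i^3/r_i^2=3u_1u_2u_3,\qquad\sum s_iu_i^3/r_i^2=0.\]
The second is a quartic on the line $\sum s_i=0$, and the first determines $\lambda^2$. Neither the cubic nor the quartic vanishes identically in its respective case, because the solution is isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genusthree}]
Trace fields in genus at most $3$ have degree at most $3$, so Theorem~\ref{nonarith} covers the non-arithmetic curves. By Lemma~\ref{induction}, it suffices to treat a generic sequence of arithmetic curves in an orbit closure $\N$. By Proposition~\ref{radical}, it is enough to find a cusp whose stable form is defined over a solvable extension of a field depending only on $\N$.

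In rank $1$, Proposition~\ref{lowrank} gives a cusp whose stable form depends only on $\N$.

In rank $3$, take the cusp of Proposition~\ref{chains}. Every component of its stable curve has a single zero, since the horizontal saddle connections are closed. Every component is rational, since they span an isotropic subspace. A component with a zero of order $3$ contains both ends of the cylinder in the block $\mathsf A$, and a component with a zero of order $4$ is the whole curve. So Lemma~\ref{quartic} applies to all components.

In rank $2$ with $\Rel=0$, we use Proposition~\ref{ranktwo}. By \cite{AN20}, the remaining orbit closures of rank $2$ are
\begin{itemize}
\item $\HH(1,1)$ and the locus of its unramified double covers;
\item the Prym loci in $\HH^{\mathrm{odd}}(2,2)$, $\HH(2,1,1)$ and $\HH(1^4)$.
\end{itemize}
Take the maximal cusp of Proposition~\ref{lowrank}, and recall that its horizontal saddle connections vanish on $\Rel$. In $\HH(1,1)$, each component therefore has one simple zero and three poles, and is defined over $\Q$. For a double cover, each component covers one of these with degree at most $2$, branched only at poles. Its special points are obtained by extracting square roots.

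In the three Prym loci, the involution $\rho$ fixes at most one zero. So no path between distinct zeros vanishes on $\Rel$, and each component has a single zero, of order at most $2$. Suppose that a component is not rational. Then it has genus $1$, and there are cycles $a,b$ of horizontal saddle connections on it with intersection number $1$. The involution either moves this component to another one, or fixes its zero and acts on its homology by $-1$. In both cases $a-\rho a$ and $b-\rho b$ have non-zero intersection number. This is impossible, because at a maximal cusp their duals lie in the Lagrangian $pL$. Hence all components are rational, and Lemma~\ref{quartic} applies again.

Finally, the maximal solvable extension of a number field is a proper subfield of $\Qbar$, so the action has a non-trivial kernel.
\end{proof}

\end{document}
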